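\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\applied}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Real}{Re}

\title[A short proof of Gerlach's theorem]
{A Short Proof of Gerlach's Theorem on the Peripheral Point Spectrum of Irreducible Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gerlach's theorem that domination of a non-zero positive compact or
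kernel operator excludes non-zero imaginary eigenvalues for the generator of a bounded, irreducible,
positive $C_0$-semigroup on a Banach lattice with order continuous norm.
The powers of a corresponding eigenvector would converge weakly to zero, and the triangle inequality
shows that the dominated operator prevents this.
Neither a splitting theorem nor the theory of atomic Banach lattices is needed.
The argument also covers Abel bounded semigroups and powers of a single operator.
\end{abstract}
\maketitle

\section{Introduction}

G. Greiner \cite{greiner1982} found that a single kernel operator in a positive contraction
$C_0$-semigroup on $L^p$ rules out non-zero imaginary eigenvalues of the generator;
W. Arendt's survey \cite{arendt2008} gives an account of this result.
On atomic spaces, the same conclusion was reached by E. B. Davies \cite{davies2005},
V. Keicher \cite{keicher2006} and M. Wolff \cite{wolff2008}.
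Semigroups that only dominate a kernel operator were studied on $L^1$ by
K. Pich\'or and R. Rudnicki \cite{pichor2000}, and on Banach lattices by M. Gerlach,
whose main result \cite[Thm.\ 3.1]{gerlach2013} reads as follows.

\begin{thm*}
	Suppose that $A$ generates a bounded, positive and irreducible $C_0$-semigroup $(T(t))_{t\geq 0}$
	on a Banach lattice with order continuous norm. If $0<K\leq T(t_0)$ for some $t_0>0$ and some
	operator $K$ which is compact or a kernel operator, then $\sigma_p(A)\cap i\R\subseteq\{0\}$.
\end{thm*}

Gerlach's proof constructs an invariant functional, reduces the kernel case to the compact case
by a compactness theorem for dominated operators, and passes to a group of lattice isomorphisms
by the Jacobs--de Leeuw--Glicksberg theorem. It then finds an atom, using Arendt's theorem that compact operators and
lattice isomorphisms are disjoint on diffuse lattices, and shows that the group fixes this atom.
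The simplest later approach we know of is due to Gerlach and J. Gl\"uck \cite{gg2019}. It was
streamlined for Greiner's special case in \cite{gg2017} and developed further by Gl\"uck and M. Haase \cite{gh2019}.
These authors treat both cases at once by means of the AM-compactness of kernel operators.
They, too, rely on the Jacobs--de Leeuw--Glicksberg theorem and on the analysis of positive groups on atomic lattices.

In the present article we use none of these tools. An eigenvector $z$ for $i\alpha\neq 0$ has powers $z^n$, which are
eigenvectors for $in\alpha$ and share the modulus $u=\abs{z}$. Like the characters of the circle,
they converge weakly to $0$. On the other hand,
\[ u=\abs{T(t_0)z^n}\leq \abs{Kz^n}+(T(t_0)-K)u=\abs{Kz^n}+u-Ku, \]
so that $\abs{Kz^n}\geq Ku>0$ for all $n$. For compact $K$ this is already a contradiction.
In the kernel case we may assume that $K$ lies below an operator of rank one, and then
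it suffices to evaluate the inequality at one point.

The complete proof consists of the three lemmas of Section~\ref{sec:tools} and one paragraph in
Section~\ref{sec:main}. Beyond the basic notions, it takes only two textbook facts from Banach lattice theory:
Kakutani's representation of principal ideals and the weak compactness of order intervals.

Several ingredients are classical. The statements of Lemmas~\ref{lem:fixed} and~\ref{lem:powers}
belong to Perron--Frobenius theory, and the method of forming powers of an eigenvector is the one of
G.-C. Rota \cite{rota1961} and H. H. Schaefer; see \cite[Sec.\ V.4, V.5]{schaefer1974} and \cite[Ch.\ C-III]{nagel1986}.
We include proofs of both lemmas.
Playing off cyclicity against compactness is standard when $T(t_0)$ itself is compact
\cite[Rem.\ 3.5(d)]{gerlach2013}, and the case of equality in the triangle inequality was already exploited by
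H. Wielandt \cite{wielandt1950} for matrices. What we have not found in the literature is
Lemma~\ref{lem:key} and its application to the powers $z^n$, which make mere domination suffice.

The same lemma yields the Abel bounded and the discrete version of the theorem, see
Proposition~\ref{prop:abel} and Theorem~\ref{thm:discrete}. In Remark~\ref{rem:general} we show that order continuity
is superfluous if $K$ is compact. The articles \cite{gerlach2013,gg2017,gg2019,gh2019} also contain
convergence theorems, which are not our subject here.

\section{Notation and Tools}
\label{sec:tools}

Our terminology follows \cite{meyer1991,schaefer1974}. Let $E$ be a real Banach lattice with order continuous norm.
For vectors, functionals and operators, $x>0$ means $x\geq 0$ and $x\neq0$.
Operators and functionals are extended to the complexification $E_\C$ without change of notation.
The modulus of $z\in E_\C$ is $\abs{z}=\sup_{\theta\in\R}\Real(e^{i\theta}z)$. It has the same norm as $z$, and
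$\abs{Sz}\leq S\abs{z}$ for every positive operator $S$.
A vector $u>0$ is \emph{quasi-interior} if the ideal $E_u=\bigcup_{c>0}[-cu,cu]$ is dense in $E$.
The two facts mentioned in the introduction are the following; they hold for every $u>0$.
\begin{itemize}
	\item[(F1)] There are a compact Hausdorff space $\Omega$ and a vector lattice isomorphism from $E_u$ onto $C(\Omega)$
	that sends $u$ to the constant function $1$ \cite[Prop.\ 1.2.13, Thm.\ 2.1.3]{meyer1991}.
	The modulus on $E_u+iE_u$ then becomes the pointwise modulus.
	\item[(F2)] The interval $[-u,u]$ is weakly compact \cite[Thm.\ 2.4.2]{meyer1991}.
	Hence, a sequence in $E_\C$ with $\abs{z_n}\leq u$ converges weakly to $0$ if it has no other weak cluster point.
\end{itemize}

\subsection{Eigenvectors of Positive Semigroups}
Let $\mathscr{T}=(T(t))_{t\in R}$ be a semigroup of positive operators on $E$, where $R=[0,\infty)$ or $R=\N_0$.
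It is \emph{irreducible} if $\{0\}$ and $E$ are its only closed invariant ideals.
In this subsection we fix $\alpha\in\R$ and a vector $0\neq z\in E_\C$ such that
\[ T(t)z=e^{i\alpha t}z \quad (t\in R), \]
and we put $u:=\abs{z}$.

\begin{lemma}
	\label{lem:fixed}
	If $\mathscr{T}$ is bounded and irreducible, then $u$ is a quasi-interior fixed point of $\mathscr{T}$.
\end{lemma}
\begin{proof}
	Choose $x'\in E'_+$ with $\applied{x'}{u}>0$. The ideal
	\[ J:=\bigl\{x\in E : \applied{x'}{T(t)\abs{x}}\to 0 \text{ as } t\to\infty\bigr\} \]
	is closed because $\mathscr{T}$ is bounded, and invariant because $T(t)\abs{T(s)x}\leq T(t+s)\abs{x}$.
	Since $u=\abs{T(s)z}\leq T(s)u$ for all $s$, the function $t\mapsto\applied{x'}{T(t)u}$ increases to a finite positive limit.
	Hence $u\notin J$, whereas $T(s)u-u\in J$ for all $s$. By irreducibility $J=\{0\}$, so $u$ is fixed.
	The closure of $E_u$ is therefore a non-zero invariant ideal and equals $E$.
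\end{proof}

\begin{lemma}
	\label{lem:powers}
	If $u$ is a fixed point of $\mathscr{T}$, then for each $n\in\N$ there is $z_n\in E_\C$ with
	$\abs{z_n}=u$ and $T(t)z_n=e^{in\alpha t}z_n$ for all $t\in R$.
\end{lemma}
\begin{proof}
	Identify the invariant ideal $E_u$ with $C(\Omega)$ by (F1). Then $z$ is a function of modulus $1$,
	and we let $z_n:=z^n$. Given $t\in R$ and $\omega\in\Omega$, the functional $f\mapsto (T(t)f)(\omega)$
	is a probability measure $\mu$ on $\Omega$. The number $c:=\int z\,d\mu=e^{i\alpha t}z(\omega)$ has modulus $1$, so
	\[ \int\abs{z-c}^2\,d\mu=1-\abs{c}^2=0. \]
	Thus $z=c$ holds $\mu$-almost everywhere, and $(T(t)z^n)(\omega)=c^n=e^{in\alpha t}z^n(\omega)$.
\end{proof}

\subsection{Dominated Compact and Kernel Operators}
As in \cite{gerlach2013}, a \emph{kernel operator} is an element of the band $(E'\otimes E)^{\bot\bot}$
that the finite rank operators generate in the vector lattice of regular operators on $E$.
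We write $y'\otimes w$ for the operator $x\mapsto\applied{y'}{x}w$.

\begin{lemma}
	\label{lem:key}
	Let $0<K\leq T$ be operators on $E$, where $K$ is compact or a kernel operator, and let $u$ be quasi-interior.
	If a sequence $(z_n)$ in $E_\C$ satisfies $\abs{z_n}=u$ and $\abs{Tz_n}=Tu$ for all $n$,
	then it does not converge weakly to $0$.
\end{lemma}
\begin{proof}
	A kernel operator $K>0$ is not disjoint from $E'\otimes E$, and this space is spanned by the
	operators $y'\otimes w$ with $y'>0$ and $w>0$. So $K\wedge(y'\otimes w)>0$ for one of them, and we replace
	$K$ with this infimum. Thus, we may assume that $K$ is compact or that $K\leq y'\otimes w$.

	We have $Ku>0$, since otherwise $K$ would vanish on the dense ideal $E_u$.
	From $Tu=\abs{Tz_n}\leq\abs{Kz_n}+(T-K)u$ we obtain
	\begin{equation}
		\label{eqn:key}
		\abs{Kz_n}\geq Ku>0 \quad (n\in\N).
	\end{equation}
	This settles the first case, as compact operators map weakly null sequences to norm null sequences.
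	In the second case, $K$ maps $E$ into $E_w$, which we identify with a space $C(\Omega)$ by (F1).
	Pick $\omega\in\Omega$ with $(Ku)(\omega)>0$. The functional $x\mapsto(Kx)(\omega)$ on $E$ lies between $0$ and $y'$
	and is therefore continuous. By \eqref{eqn:key}, it does not tend to $0$ along $(z_n)$.
\end{proof}

\section{Triviality of the Peripheral Point Spectrum}
\label{sec:main}

We can now prove the theorem from the introduction.

\begin{theorem}
	\label{thm:main}
	Suppose that $A$ generates a bounded, positive and irreducible $C_0$-semigroup $(T(t))_{t\geq0}$ on $E$.
	If $0<K\leq T(t_0)$ for some $t_0>0$ and some operator $K$ which is compact or a kernel operator,
	then $\sigma_p(A)\cap i\R\subseteq\{0\}$.
\end{theorem}
\begin{proof}
	Assume that $Az=i\alpha z$ with $z\neq0$ and $\alpha\in\R\setminus\{0\}$, so that $T(t)z=e^{i\alpha t}z$ for $t\geq 0$.
	By Lemma~\ref{lem:fixed}, $u:=\abs{z}$ is a quasi-interior fixed point, and Lemma~\ref{lem:powers} provides
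	vectors $z_n$ with $\abs{z_n}=u$ and $Az_n=in\alpha z_n$. Hence,
	\[ \norm{(1-A)^{-1}z_n}=\frac{\norm{u}}{\abs{1-in\alpha}}\to0 \quad (n\to\infty). \]
	Every weak cluster point $y$ of $(z_n)$ thus satisfies $(1-A)^{-1}y=0$, that is, $y=0$.
	By (F2), $z_n\to0$ weakly. Since $\abs{T(t_0)z_n}=u=T(t_0)u$, this contradicts Lemma~\ref{lem:key}.
\end{proof}

The rest of this section contains variations of the argument. A $C_0$-semigroup is \emph{Abel bounded} if
the spectrum of its generator $A$ lies in the closed left half-plane and the operators
$M_\lambda:=\lambda(\lambda-A)^{-1}$, $\lambda>0$, are uniformly bounded.
For kernel operators $K$, the next statement is \cite[Prop.\ 3.2]{gerlach2013}.

\begin{prop}
	\label{prop:abel}
	In Theorem~\ref{thm:main}, boundedness can be weakened to Abel boundedness.
\end{prop}
\begin{proof}
	Only the proof that $u=\abs{z}$ is fixed has to be adapted. For a positive $C_0$-semigroup, the resolvent is given by the improper
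	Laplace integral everywhere to the right of the spectral bound \cite[C-III, Thm.\ 1.2]{nagel1986}.
	Hence $M_\lambda\geq0$ for $\lambda>0$, and $T(t)u\geq u$ implies $M_\lambda u\geq u$. The ideal
	\[ J:=\bigl\{x\in E : M_\lambda\abs{x}\to0\text{ as }\lambda\downarrow0\bigr\} \]
	is closed by Abel boundedness and invariant because $M_\lambda\abs{T(s)x}\leq T(s)M_\lambda\abs{x}$.
	It does not contain $u$, so $J=\{0\}$. For $v:=\int_0^sT(t)u\,dt$ we have $Av=T(s)u-u\geq0$ and
	$M_\lambda Av=\lambda(M_\lambda v-v)\to0$ as $\lambda\downarrow 0$. Therefore $T(s)u-u\in J=\{0\}$.
\end{proof}

Next, we recover the discrete result \cite[Thm.\ 3.4]{gerlach2013}. We write $\Gamma$ for the unit circle.

\begin{theorem}
	\label{thm:discrete}
	Suppose that the powers of an operator $T\geq 0$ on $E$ form a bounded and irreducible semigroup, and that
	$0<K\leq T^m$ for some $m\in\N$ and some $K$ which is compact or a kernel operator.
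	Then $G:=\sigma_p(T)\cap\Gamma$ is a finite set of roots of unity, and
	$\sigma_p(T^n)\cap\Gamma\subseteq\{1\}$ for some $n\in\N$.
\end{theorem}
\begin{proof}
	Fix $0<x'\in E'$ and note that $x'$ vanishes at no quasi-interior point. By Lemma~\ref{lem:fixed},
	we can normalize every eigenvector $z$ for an eigenvalue in $G$ by $\applied{x'}{\abs{z}}=1$.
	Then all these eigenvectors have the same modulus $u$. Indeed, the difference $x$ of two such moduli is fixed by $T$.
	By Lemma~\ref{lem:fixed} with $\alpha=0$, so are $\abs{x}$, $x^+$ and $x^-$, and each of them is zero or quasi-interior.
	As $x^+$ and $x^-$ are disjoint, one of them is zero, and so is the other because $\applied{x'}{x^+}=\applied{x'}{x^-}$.

	Assume that $G$ is infinite. Choose $\lambda\in\Gamma$ and $\lambda_k\in G\setminus\{\lambda\}$ with
	$\lambda_k\to\lambda$, and let $z_k$ be normalized eigenvectors for $\lambda_k$.
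	The identity $(\lambda-T)z_k=(\lambda-\lambda_k)z_k$ shows that every weak cluster point $y$ of $(z_k)$ lies both in the
	kernel of $\lambda-T$ and in the closure of its range.
	The uniformly bounded averages $\frac1N\sum_{j=0}^{N-1}\lambda^{-j}T^j$ act as the identity on the first space and
	tend strongly to $0$ on the second, so $y=0$.
	By (F2), $z_k\to0$ weakly, which contradicts Lemma~\ref{lem:key} for the operator $T^m$.

	Thus $G$ is finite. By Lemma~\ref{lem:powers} it contains all powers of its elements,
	so there is $n\in\N$ with $\xi^n=1$ for all $\xi\in G$.
	Finally, if $\eta\in\Gamma$ and $T^n-\eta=\prod_{\xi^n=\eta}(T-\xi)$ is not injective, then one of
	these roots $\xi$ belongs to $G$, and $\eta=\xi^n=1$.
\end{proof}

\begin{rem}
	\label{rem:general}
	For compact $K$, Theorem~\ref{thm:main} and Proposition~\ref{prop:abel} hold on every Banach lattice.
	To see this, assume again that $Az=i\alpha z$ with $z\neq 0$ and $\alpha\in\R\setminus\{0\}$.
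	Order continuity was not used to show that $u=\abs{z}$ is a quasi-interior fixed point, nor in Lemma~\ref{lem:powers}.
	In the proof of that lemma, $z=c$ holds almost everywhere for $\mu$, and hence for every positive measure below $\mu$.
	Consequently,
	\[ S(z^nf)=e^{in\alpha t}z^n\,Sf \quad\text{whenever } 0\leq S\leq T(t) \text{ and } f\in C(\Omega). \]
	Applying this first to $S=K$ and then to $S=T(s_n)$ with $s_n:=\pi/(n\abs{\alpha})$, we get
	\[ \abs{(I-T(s_n))Kz^n}=Ku+T(s_n)Ku\geq Ku>0 \quad (n\in\N). \]
	This is impossible, since $\norm{(I-T(s))K}\to0$ as $s\downarrow0$ for every compact operator $K$.
\end{rem}

\end{document}
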